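\documentclass[a4paper,twoside]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathbf{Q}_Q(\R^m)}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ttt}{\mathbf{t}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

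\title{Sobolev Poincar\'e type inequalities for varifolds:\\
multiplicity, domain, and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne's bound for the height of an integral varifold by its tilt and mean
curvature is sharpened in three respects. Its constant can be taken independent
of the codimension and, for exponents up to $2$, of the multiplicity; beyond $2$
the exact power of the multiplicity is found. For small tilt, height and tilt
may be measured on the same cylinder, which answers a question of Menne; these
two improvements cannot be combined. In the limit of small radii, integrality is
not needed and the $L^1$ tilt controls the height in every Lebesgue space which
the mean curvature permits.
\end{abstract}

\section*{Introduction}
For functions, the Sobolev Poincar\'e inequality holds with the same ball on
both sides and with a constant that does not depend on the target. Menne
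\cite{Men10} proved an analogue for integral varifolds, in which the oscillation
is replaced by the distance from a multivalued plane. His constants come from
compactness arguments and depend on multiplicity and codimension in an
unspecified way, and the tilt is measured on a larger cylinder than the height.
The present paper determines to what extent these features are necessary, and it
strengthens the main theorem of \cite{Men10}, which concerns small radii.

\paragraph{Basic definitions.}
Let $m,n$ be positive integers and $U\subset\R^{n+m}$ be open. A rectifiable $n$
varifold in $U$ is identified with its weight $\mu$, see \cite{Sim83}. Its
density is $\theta^n(\mu,z)$, its tangent plane is $S(z)=T_z\mu$, and its first
variation is $\delta\mu$. The \emph{density hypothesis} means that
$\theta^n(\mu,\cdot)\ge1$ almost everywhere. Condition $(H_1)$ means that
$\psi:=\|\delta\mu\|$ is a Radon measure. For $p>1$, condition $(H_p)$ means that
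$\delta\mu=-H\mu$ with $H\in L^p_{\mathrm{loc}}(\mu)$, and then
$\psi:=|H|^p\mu$ if $p<\infty$. Let $q^*=nq/(n-q)$ if $q<n$ and $q^*=\infty$
otherwise. An exponent $q$ is called \emph{admissible} unless $q=n>1$.

Planes are identified with orthogonal projections. Given an $n$ plane $T$, let
$\tau=|S-T|$. The rates of decay of height and tilt at a point $a$ are compared
by means of
\begin{align*}
\hh_s&=\limsup_{r\downarrow0}r^{-1-\alpha-n/s}
 \|\dist(\cdot-a,T)\|_{L^s(\mu\res B_r(a))},\\
\ttt_q&=\limsup_{r\downarrow0}r^{-\alpha-n/q}\|\tau\|_{L^q(\mu\res B_r(a))}.
\end{align*}
Coordinates $z=(x,y)\in\R^n\times\R^m$ are chosen with $T=\R^n\times\{0\}$. The
space $\QQ$ consists of the sums of $Q$ Dirac masses. On it, $\G_q$ is the least
$\ell^q$ distance over all matchings, and $\G=\G_2$. The \emph{fibre} of an
integral varifold over $x$ is
$f(x)=\sum_y\theta^n(\mu,(x,y))[\![y]\!]$.

\paragraph{Known results.}
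Statement numbers of \cite{Men10} refer to its preprint version with three
numbered sections. Its main theorem is the following.
\begin{citing}[Theorem 3.11 in \protect{\cite{Men10}}]
Suppose $\mu$ is integral and satisfies $(H_p)$, $0<\alpha\le1$, and either
$p<n$, $q<n$, $s\le\min\{q^*,p^*/\alpha\}$, or $p=n<q$, $s=\infty$.

Then $\hh_s\le\Gamma\ttt_q$ at $\mu$ almost all $a$ with $T=T_a\mu$, where
$\Gamma$ depends on $m$, $n$, $q$, $s$, and $Q=\theta^n(\mu,a)$.
\end{citing}
It is deduced from an inequality at a fixed scale, \cite[3.4, 3.8]{Men10}, which
rests on an approximation by $Q$ valued functions in the manner of Almgren
\cite{Alm00} and Brakke \cite{Bra78}. Later versions of that approximation, such
as those in \cite{Men12} and \cite{BDD25}, again have constants depending on $m$
and $Q$. Extending work of Hutchinson \cite{Hut90}, Menne \cite[\S10]{Men16}
proved Poincar\'e inequalities with one or several medians under the density
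hypothesis alone. They put a non-integral form of the above theorem within
reach. However, their constants depend on the ambient dimension and, for vector
valued functions, on the number of medians; they also do not compare fibres. For
\emph{integral} varifolds much is known at almost all points without any
hypothesis on the tilt, by second order rectifiability \cite{Men13,KM17}, and
almost everywhere regularity in the stationary case is the subject of
\cite{Ope26}. These results do not yield the inequalities at a fixed scale proved
below.

\paragraph{Problem.}
How do the constants depend on $m$ and $Q$? Can height and tilt be measured on
the same cylinder if the tilt on the larger one is small? Are integrality and
the restriction $s\le q^*$ needed? The second question is posed in
\cite[3.10]{Men10}, where a catenoid shows that it fails without smallness.

\paragraph{Results of the present paper.}
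For cylinders of infinite height, Theorem \ref{thm:free} bounds all three
summands of the height of \cite{Men10} with a constant depending only on $n$,
$p$, and $q$. Neither small tilt nor a bound for the mass is assumed. The total
mass $M$, which is comparable to $Q$ for small tilt, enters only through the
quantities
\[
M^{(1/2-1/q)_+}\|\tau\|_{L^q}\quad\text{and}\quad M^{(1/2-1/p)_+}\|H\|_{L^p}.
\]
In particular it does not enter if $p,q\le2$. Both powers are optimal, see
\ref{rem:sharp}.

Theorem \ref{thm:same} answers the second question in the affirmative: under the
hypotheses of \cite[3.4]{Men10}, its conclusion holds with the tilt taken on the
cylinder on which the height is measured. One would like to have this with
constants independent of $Q$, but that statement is false for $1<q<n$, see
\ref{rem:wall}. The case $q=1$ of it is left open.

The third question is answered as follows.
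\begin{citing}[Theorem \ref{thm:limit}]
Suppose $\mu$ is rectifiable and satisfies the density hypothesis and $(H_p)$,
$0<\alpha<\infty$, $1\le p,q,s\le\infty$, and $\alpha s\le p^*$.

Then at $\mu$ almost all $a$, with $T=T_a\mu$ and $Q=\theta^n(\mu,a)$, the
following two statements hold:
\begin{enumerate}
\item If $q$ is admissible and $s\le q^*$, then
$\hh_s\le\Gamma Q^{(1/s-1/q)_+}\ttt_q$ with $\Gamma$ depending only on $n$, $q$,
and $\max\{\alpha,1\}$. If $p>n$, this holds at every $a\in\spt\mu$ and for every
$T$.
\item If $\alpha\le1$, then $\hh_s\le\Gamma Q^{1/s}\ttt_1$ with $\Gamma$
depending only on $n$.
\end{enumerate}
\end{citing}
Each part contains \cite[3.11]{Men10}. By the second, the restriction $s\le q^*$
is superfluous there, and the only remaining condition $\alpha s\le p^*$ is
necessary by \cite[3.13]{Men10}. The power of $Q$ in the second part is not
claimed to be optimal.

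\paragraph{Method of proof.}
Theorem \ref{thm:free} is proved without compactness. The fibres are averaged
over balls in $\R^n$, and the ball is moved from one point to another. At each
scale an error of the size of the quadratic tilt-excess occurs, and these errors
are not summable. However, the Calder\'on Zygmund argument of Allard's strong
constancy lemma (see \cite{All86} and \cite{DDG18}) shows that the averaged mass
of a set is nearly an integer unless the set has a large perimeter. Rounding to
integers therefore removes the errors, or lets the perimeter absorb them. Applied
to the level sets of a Hopf Lax solution, as in Kuwada's duality \cite{Kuw10},
this yields a matching of the two fibres. Theorem \ref{thm:same} is reduced by a
blow-up to a Liouville theorem for varifolds which are flat in a half space.

\paragraph{Organisation of the paper.}
Section \ref{sec:basic} treats Lipschitzian functions of the height. The fibres
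are matched in Section \ref{sec:approx}, and Section \ref{sec:half} contains the
Liouville theorem. The three inequalities and the examples follow in Section
\ref{sec:main}.

\paragraph{Additional notation.}
Let $\pi(z)=x$, $\sigma(z)=y$, and $\hat E=E\times\R^m$ for $E\subset\R^n$.
Functions of $x$ or of $y$ are also regarded as functions of $z$. The push
forward of a measure is written $\pi(\mu)$, Lebesgue measure is written $|E|$,
and $\omega_n$ is the measure of the unit ball. The convention $0^0=1$ is used.
The letter $\Gamma$ denotes varying finite numbers depending only on $n$; further
dependence is shown by subscripts or stated. If $J$ is the Jacobian of $\pi|S$,
then
\[
\tau^2=2\tr(T-TST)=2\tr(ST^\perp)\le2n,\qquad 0\le1-J\le\tau^2/2,
\]
and $|\nabla^\mu u|\le\tau\Lip u$ for functions $u$ of $y$.

\section{Basic facts for functions of the height}\label{sec:basic}
The aim of this section is a Sobolev inequality for functions of $y$ whose
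constant involves neither $m$ nor the total mass. Integrality is not used. The
results are variants of the inequalities with medians in \cite{Hut90} and
\cite[\S10]{Men16}.

\begin{miniremark}\label{m:basic}
Suppose $\mu$ is a rectifiable $n$ varifold in $U$ satisfying the density
hypothesis and $(\mu+\|\delta\mu\|)(U)<\infty$. Three standard facts will be used.

Firstly, let $g:U\to[0,1]$ be Lipschitzian with support at positive distance from
the complement of $U$. The isoperimetric inequality \cite[7.1]{All72} for $g\mu$
gives, with $\gamma_n$ depending only on $n$,
\begin{equation}\label{eq:iso}
\mu(\{g=1\})\le\gamma_n\Big(\int g\ud\mu\Big)^{1/n}
\Big(\int|\nabla^\mu g|\ud\mu+\int g\ud\|\delta\mu\|\Big).
\end{equation}
Secondly, by \cite[2.5]{Men09}, if $z\in\spt\mu$, $B_r(z)\subset U$, and
\begin{equation}\label{eq:G}
\|\delta\mu\|(\bar B_\rho(z))\le(2\gamma_n)^{-1}\mu(\bar B_\rho(z))^{1-1/n}
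\quad\text{for }0<\rho<r,
\end{equation}
then $\mu(\bar B_\rho(z))\ge(2n\gamma_n)^{-n}\rho^n$ for such $\rho$. Thirdly, let
$w$ be Lipschitzian and $\varphi_\rho(z)=\rho^{-n}\varphi(|z|/\rho)$, where
$\varphi$ is smooth, nonincreasing, constant near $0$, and zero on $[1,\infty)$.
The vector field $w\varphi_\rho z$ gives the monotonicity identity
\begin{equation}\label{eq:mono}
\rho\frac{\mathrm d}{\mathrm d\rho}\int\varphi_\rho w\ud\mu
=\int\varphi_\rho z\cdot\nabla^\mu w\ud\mu
+\int w|D\varphi_\rho|\frac{|S^\perp z|^2}{|z|}\ud\mu-\delta\mu(w\varphi_\rho z).
\end{equation}
\end{miniremark}

\begin{lemma}\label{lem:slab}
There exist $0<c_0\le1$ and $\eps_1>0$, depending only on $n$, with the following
property.

If $1\le q<\infty$ is admissible, $\mu$ is as in \ref{m:basic},
$A=\{z:B_1(z)\subset U\}$, $0\le\beta<\infty$,
\begin{equation}\label{eq:defect}
\|\delta\mu\|(E)\le\eps_1(\mu(E)+\beta)^{1-1/n}\quad\text{for all Borel sets }E\subset U,
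\end{equation}
and $u:\R^m\to[0,\infty)$ satisfies $\Lip u\le1$ and
\[
\sigma(\mu)\big(\bar B_{u(y)/2}(y)\big)\le c_0\quad\text{whenever }u(y)>0,
\]
then for some $0\le\ell\le1$ and all $q\le s\le q^*$
\[
\mu(A\cap\{u>\ell\})\le3\beta,\qquad
\|\min\{u,\ell\}\|_{L^s(\mu\res A)}\le\Gamma_q\|\tau\|_{L^q(\mu)}.
\]
The number $\Gamma_q$ remains bounded as $q\to\infty$.
\end{lemma}
\begin{proof}
Choose $0<c_1<2^{-n}\omega_n$ with $10^nc_1\le1$ and
$10^{n+1}\gamma_nc_1^{1/n}\le1/2$. Let $c_0=40^{-n}c_1/2$ and
$A'=\{z:B_{1/2}(z)\subset U\}$. It will first be shown that there is a set $Z$
such that
\begin{equation}\label{eq:step1}
\mu(Z)\le\beta,\qquad u\le1\text{ on }A'\setminus Z,\qquad
\|u\|_{L^q(\mu\res A'\setminus Z)}\le b:=\Gamma\|\tau\|_{L^q(\mu)}.
\end{equation}

Let $W_0=A'\cap\{u>1\}$ and $W_k=A'\cap\{2^{-k}<u\le2^{1-k}\}$ for $k\ge1$. Write
$t=2^{-k}$ and let $E_k(z,\rho)$ be the closed balls of the norm
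$|z|_k=(|x|^2+|y|^2/t^2)^{1/2}$. If $z\in W_k$, then $E_k(z,1/4)$ lies in $U$ and
has measure at most $c_0$. On it $u>3t/4$, and also $u\le9t/4$ if $k\ge1$. Hence
any point lies in such sets for at most three values of $k$.

At points of $W_k$ with $k\ge1$ and $\tau>t$ one has $u\le2\tau$, so they need no
further attention. At almost every other $z\in W_k$ one has $|v|_k\le2|v|$ for
$v\in S(z)$, hence $\liminf_{\rho\downarrow0}\rho^{-n}\mu(E_k(z,\rho))>c_1$. Let
$\rho$ be the largest radius not exceeding $1/4$ with
$\mu(E_k(z,\rho))\ge c_1\rho^n$. Then $\rho<1/40$ and
\[
\mu(E_k(z,10\rho))\le10^nc_1\rho^n\le\rho^n.
\]
Apply \eqref{eq:iso} to $g=\min\{1,(2-|\cdot-z|_k/\rho)_+\}$ and let
$E=E_k(z,2\rho)$. Since $|\nabla^\mu g|\le(1+\tau/t)/\rho$,
\[
c_1\rho^n\le10\gamma_nc_1^{1/n}\Big(10^nc_1\rho^n+t^{-1}\int_E\tau\ud\mu
+\rho\|\delta\mu\|(E)\Big),
\]
and the term with $\tau$ may be omitted if $k=0$. The first term is absorbed. By
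H\"older's inequality and $\mu(E)\le\rho^n$, one of the following holds:
\[
\text{(I)}\ \ k\ge1\text{ and }t^q\rho^n\le\Gamma^q\int_E\tau^q\ud\mu,\qquad
\text{(II)}\ \ \rho^{n-1}\le\Gamma\|\delta\mu\|(E).
\]
For each $k$ and each type, Vitali's covering lemma selects disjoint sets
$E_k(z_i,2\rho_i)$ such that the sets $E_k(z_i,10\rho_i)$ cover the points of that
type. Summing over $i$ and $k$, the integral of $u^q$ over the points of type (I)
is at most $\Gamma^q\int\tau^q\ud\mu$.

Let $\lambda=\sum\rho_i^n$, the sum extending over all selected sets of type (II).
It is finite as $c_1\lambda\le3\mu(U)$. The union of these sets has measure at
most $\lambda$, so \eqref{eq:defect} gives for $n>1$
\[
\lambda^{1-1/n}\le\sum\rho_i^{n-1}\le3\Gamma\eps_1(\lambda+\beta)^{1-1/n}.
\]
Thus $\lambda\le\beta$ if $3\Gamma\eps_1\le1/2$. For $n=1$ the same choice
excludes (II). This proves \eqref{eq:step1}.

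Let $L=\min\{1,b\beta^{-1/q}\}$, with $L=1$ if $\beta=0$. By \eqref{eq:step1},
$\mu(A'\cap\{u>L\})\le2\beta$ and $\|\min\{u,L\}\|_{L^q(\mu\res A')}\le2b$. Hence
$v=(1-2\dist(\cdot,A))_+\min\{u,L\}$ satisfies
\[
\|v\|_{L^q(\mu)}+\|\nabla^\mu v\|_{L^q(\mu)}\le\Gamma\|\tau\|_{L^q(\mu)}.
\]
Let $V(t)=\mu(\{v>t\})$ and $t_1=\inf\{t\ge0:V(t)\le\beta\}$. Apply \eqref{eq:iso}
to $\min\{1,(v-t)_+/h\}$ and let $h\downarrow0$. If $4\gamma_n\eps_1\le1$, the
first variation is absorbed by \eqref{eq:defect}, and
\[
V(t)^{1-1/n}\le2\gamma_n\frac{\mathrm d}{\mathrm dt}\int_{\{v\le t\}}|\nabla^\mu v|\ud\mu
\quad\text{for almost all }0<t<t_1.
\]
Let $w=\min\{v,t_1\}$. If $q<n$ and $j=q^*(1-1/n)$, then
\[
\|w^j\|_{L^{n/(n-1)}}\le\int_0^{t_1}jt^{j-1}V(t)^{1-1/n}\ud t
\le2\gamma_nj\int w^{j-1}|\nabla^\mu v|\ud\mu,
\]
so $\|w\|_{L^{q^*}}\le2\gamma_nj\|\nabla^\mu v\|_{L^q}$ by H\"older's inequality.
If $q^*=\infty$, divide by $V^{1-1/n}$ and integrate over $\|v\|_{L^q}<t<t_1$,
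where $V\le1$. With $q'=q/(q-1)$, H\"older's inequality gives
\[
t_1\le\|v\|_{L^q}+2\gamma_n\Big(\int_0^1V^{(1/n-1)q'}\ud V\Big)^{1/q'}\|\nabla^\mu v\|_{L^q},
\]
the bracket being replaced by $1$ if $n=1$. Take $\ell=\min\{L,t_1\}$. Then
$w=\min\{u,\ell\}$ on $A$, and the exponents between $q$ and $q^*$ follow by
interpolation.
\end{proof}

\begin{remark}\label{rem:defect}
If \eqref{eq:defect} holds, $\mu$ is said to have \emph{defect at most $\beta$}.
Under dilations $\beta$ scales like a mass. By H\"older's inequality, $(H_p)$ with
$p<n$ gives defect at most $\Gamma_p\psi(U)^{n/(n-p)}$, and $(H_n)$ with
$\psi(U)\le\eps_1^n$ gives defect $0$.
\end{remark}

\begin{corollary}\label{cor:slab}
Suppose $q$, $s$, $\mu$, $A$, and $\beta$ are as in \ref{lem:slab}.

Then the following two statements hold, each for some set $Z$ with
$\mu(Z)\le3\beta$:
\begin{enumerate}
\item If $u:\R^m\to[0,\infty)$, $\Lip u\le1$, $t\ge0$, and $\mu(\{u>t\})\le c_0$,
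then
\[
\|u\|_{L^s(\mu\res A\setminus Z)}\le t+\|\min\{u,t\}\|_{L^q(\mu)}+\Gamma_q\|\tau\|_{L^q(\mu)}.
\]
\item There is a set $\Upsilon\subset\R^m$ with $1\le\#\Upsilon\le1+\mu(U)/c_0$ and
\[
\|\dist(y,\Upsilon)\|_{L^s(\mu\res A\setminus Z)}\le\Gamma_q\|\tau\|_{L^q(\mu)}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply \ref{lem:slab} to $(u-t)_+$. For (2), if $\mu(U)\le c_0$, apply it
to $u=|y|$. Otherwise apply it to the distance to a measure (compare
\cite{CCM11}),
\[
u(y)=\inf\{\rho>0:\sigma(\mu)(\bar B_\rho(y))>c_0\}.
\]
Then $\Lip u\le1$, $u(y)\to\infty$ as $|y|\to\infty$, and each
$\bar B_{u(y)}(y)$ has measure at least $c_0$. Choose $v_j$ successively to
minimise $u$ on
\[
F_j=\{y:y\ne v_i\text{ and }|y-v_i|\ge3u(y)\text{ for all }i<j\}
\]
as long as this set is nonempty. It is closed, for points of $F_j$ tending to some
$v_i$ would give arbitrarily small punctured balls about $v_i$ of measure at least
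$c_0$. The balls $\bar B_{u(v_j)}(v_j)$ are disjoint. So the process stops after
at most $\mu(U)/c_0$ steps, and the set $\Upsilon$ of all $v_j$ satisfies
$\dist(\cdot,\Upsilon)\le3u$.
\end{proof}

\section{Approximation of integral varifolds}\label{sec:approx}
In this section the fibres of an integral varifold are shown to form a
Lipschitzian $Q$ valued function off an explicit set. All constants depend only on
$n$. The main point is Lemma \ref{lem:transport}, in which integrality is used to
discard the errors of the individual scales.

\begin{miniremark}\label{m:setup}
Let $D=B_3(0)\subset\R^n$, and let $\mu$ be an integral $n$ varifold in $\hat D$
with $(\mu+\|\delta\mu\|)(\hat D)<\infty$. By the coarea formula, almost every
fibre is a finite sum of Dirac masses, and
\[
\int\varphi(x)w(y)J\ud\mu=\int\varphi(x)\int w\ud f(x)\ud x.
\]
A \emph{ball} will mean an open ball $B=B_\rho(c)\subset D$. Fix a smooth,
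radially nonincreasing function $\phi$ on $\R^n$ with integral $1$ which is
positive precisely on $B_1(0)$. Define
\begin{gather*}
\phi_B(x)=\rho^{-n}\phi((x-c)/\rho),\qquad\mu_B=\sigma(\phi_B\mu),\\
e(B)=\rho^{-n}\int_{\hat B}\tau^2\ud\mu+\rho^{1-n}\|T\delta\mu\|(\hat B),
\end{gather*}
where $T\delta\mu$ is the horizontal component of the vector measure $\delta\mu$.
Suppose $X\in C^1(\bar B,\R^n)$ vanishes on $\partial B$ and $w\in C^1(\R^m)$ is
bounded with bounded gradient. As the measures are finite, $wX$ may be used to
test the first variation on $\hat B$, which gives
\begin{equation}\label{eq:basic}
\int w\Div X\ud\mu=-\int X\cdot S\nabla w\ud\mu
+\int w\,DX:(T-TST)\ud\mu+\delta\mu(wX).
\end{equation}
If $|w|\le1$, $|X|\le\rho^{1-n}$, and $\|DX\|\le\rho^{-n}$, the last two terms
together are at most $e(B)$ in modulus.
\end{miniremark}

\begin{lemma}\label{lem:integer}
Suppose $B$ is a ball of radius $\rho$.

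Then the following two statements hold:
\begin{enumerate}
\item $\big|\mu(\hat B)/|B|-\mu_B(\R^m)\big|+\dist(\mu_B(\R^m),\mathbb Z)\le\Gamma e(B)$.
\item If $\chi\in C^1(\R^m)$ has bounded gradient, then for almost all $t$
\[
\dist\big(\mu_B(\{\chi>t\}),\mathbb Z\big)\le\Gamma e(B)
+\Gamma\rho\frac{\mathrm d}{\mathrm dt}\int_{\{\chi\le t\}}\phi_B\tau|\nabla\chi|\ud\mu.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $B=B_1(0)$. The first summand in (1) is estimated by \eqref{eq:basic} with
$w=1$ and the radial field with $\Div X=\phi-1/\omega_n$.

Let $0\le w\le1$ be as in \ref{m:setup}, $\nu=\pi(w\mu)$, and
$k=e(B)+\int\phi\tau|\nabla w|\ud\mu$. By \eqref{eq:basic},
$\nabla\nu=\Div F+g$ in $B_{1/2}(0)$ for measures $F$ and $g$ on that ball of
total variation at most $\Gamma k$. Let $\varphi=\phi_{B_{1/8}(0)}$, and let $K$ be
the radial field with $\Div K=[\![0]\!]-\varphi$. It is summable and supported in
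$\bar B_{1/8}(0)$, and in $B_{1/4}(0)$
\[
\nu-\varphi*\nu=K*\nabla\nu=\Delta^{-1}\Div\Div(F-\varphi*F)+K*g.
\]
The operator $\Delta^{-1}\Div\Div$ is of weak type $(1,1)$. Mollifying and passing
to the limit, the density of the absolutely continuous part of $\nu$ differs from
$\varphi*\nu$ by at most $\Gamma k$ in weak $L^1(B_{1/4}(0))$.

Next, $|\nabla(\varphi*\nu)|\le\Gamma k$ in $B_{1/4}(0)$. Moreover
$\varphi-\phi=\Div X$ with $X=\int_{1/8}^1x\phi(x/s)s^{-n-1}\ud s$. As
$|X|\le\Gamma\phi$ and $\|DX\|\le\Gamma$, \eqref{eq:basic} gives
$|\varphi*\nu(0)-\int w\ud\mu_B|\le\Gamma k$. Finally, $\pi((1-J)w\mu)$ has mass at
most $e(B)$ in $B$. Altogether,
\[
\Big|\Big\{x\in B_{1/4}(0):\Big|\int w\ud f(x)-\int w\ud\mu_B\Big|>\lambda\Big\}\Big|
\le\Gamma k/\lambda\quad\text{for }\lambda>0.
\]
Take $w=1$ and $\lambda$ a large multiple of $k$. As $f(x)(\R^m)$ is an integer,
(1) follows. For (2), take $w=\zeta_j\circ\chi$, where $\zeta_j$ rises from $0$ to
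$1$ on $[t,t+1/j]$ with $0\le\zeta_j'\le2j$. Let $j\to\infty$ and use that
$f(x)(\{\chi>t\})$ is an integer.
\end{proof}

\begin{miniremark}\label{m:round}
Fix $0<\eta\le1/8$ with $4\eta\le c_0\inf_{B_2(0)}\phi_D$. Fix a smooth function
$\Lambda$ on $\R$ with
\[
0\le\Lambda'\le2,\qquad|\Lambda(a)-a|\le2\eta,\qquad
\Lambda(a)=j\quad\text{if }j\in\mathbb Z\text{ and }|a-j|\le\eta.
\]
For bounded, continuous $\chi\ge0$ define the rounded integral
\[
\langle\chi\rangle_B=\int_0^\infty\Lambda\big(\mu_B(\{\chi>t\})\big)\ud t.
\]
It depends continuously on $B$ and, with respect to uniform convergence, on
$\chi$. A ball is called \emph{good} if $e(B)\le\eps_2$ and \emph{bad} otherwise.
Here $\eps_2>0$ depends only on $n$. It is chosen so small that on good balls the
sum in \ref{lem:integer}\,(1) and $\int\phi_B\tau^2\ud\mu$ are at most $\eta$, and
that the next proof applies. In particular, \emph{the integer nearest to
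$\mu(\hat B)/|B|$ is constant along continuous families of good balls}.
\end{miniremark}

\begin{lemma}\label{lem:transport}
Suppose $1\le q<\infty$, and $B(s)=B_{\rho(s)}(c(s))$ are good balls for
$s_0\le s\le s_1$, where $c$ and $\rho$ are Lipschitzian with $|c'|+|\rho'|\le d$.
Suppose $I$ is an open interval containing $[s_0,s_1]$, and
$\chi:I\times\R^m\to[0,\infty)$ is bounded and Lipschitzian with
\begin{equation}\label{eq:HJ}
\partial_s\chi+b|\nabla_y\chi|\le b^q\quad\text{almost everywhere, for all }b\ge0.
\end{equation}

Then
\[
\langle\chi(s_1,\cdot)\rangle_{B(s_1)}-\langle\chi(s_0,\cdot)\rangle_{B(s_0)}
\le2(2d)^q\int_{s_0}^{s_1}\int\phi_{B(s)}\tau^q\ud\mu\ud s.
\]
\end{lemma}
\begin{proof}
Condition \eqref{eq:HJ} is preserved by mollification, so assume $\chi$ smooth.
Let $a(s,t)=\mu_{B(s)}(\{\chi(s,\cdot)>t\})$. For a function $h$ of $(s,z)$, let
$[h]$ be the push forward of $h\phi_{B(s)}\ud\mu\ud s$ under
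$(s,z)\mapsto(s,\chi(s,y))$.

One has $\partial_s\phi_{B(s)}=-\Div(\phi_{B(s)}v)$ with
$v=c'+\rho'(x-c)/\rho$, and $|v|\le d$ on $B(s)$. Apply \eqref{eq:basic} to
$X=\phi_{B(s)}v$ and
\[
w=\int\vartheta(t)1_{\{\chi(s,\cdot)>t\}}\ud t
\]
for test functions $\vartheta$. This gives, in the sense of distributions in
$(s,t)$,
\[
\partial_sa=[\partial_s\chi+v\cdot S\nabla_y\chi]+R,
\]
where $R$ is a function with $|R(s,t)|\le\Gamma\eps_2d/\rho(s)$.

Let $N=\{(s,t):\Lambda'(a(s,t))\ne0\}$. On $N$ the distance of $a$ from the
integers exceeds $\eta$. For small $\eps_2$, Lemma \ref{lem:integer}\,(2) therefore
gives
\[
[\tau|\nabla_y\chi|]\ge\frac{\eta}{2\Gamma\rho}1_N,\qquad\text{hence}\qquad
|R|1_N\le d\,[\tau|\nabla_y\chi|],
\]
as measures. Using $|v\cdot S\nabla_y\chi|\le d\tau|\nabla_y\chi|$ and
\eqref{eq:HJ} with $b=2d\tau$, one obtains
\[
\partial_sa\le[\partial_s\chi+2d\tau|\nabla_y\chi|]+|R|(1-1_N)
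\le[(2d\tau)^q]+|R|(1-1_N).
\]
Mollify this inequality in $(s,t)$ and multiply it by $\Lambda'$ of the mollified
$a$. The last term converges boundedly almost everywhere to
$\Lambda'(a)|R|(1-1_N)=0$. Hence $\partial_s\Lambda(a)\le2[(2d\tau)^q]$, and
integration over $s_0<s<s_1$ and $t>0$ finishes the proof.
\end{proof}

\begin{theorem}[Approximation by $Q$ valued functions]\label{thm:approx}
Suppose $\mu$ is as in \ref{m:setup}, $Q$ is an integer nearest to
$\mu(\hat D)/|D|$, and $Y$ is the set of $x\in D$ such that every ball $B_\rho(c)$
with $|x-c|<4\rho$ is good. For $1\le q<\infty$ let
\[
\nu_q=\pi(\tau^q\mu),\qquad W_q(x,r)=\int_0^rt^{-n}\nu_q(B_t(x))\ud t.
\]

Then, after a null set is removed from $Y$, $f$ maps $Y$ into $\QQ$, and the
following two statements hold for $x_0,x_1\in Y$ and $d=|x_0-x_1|$:
\begin{enumerate}
\item $\G(f(x_0),f(x_1))\le\Gamma d$, and
\[
\G_q(f(x_0),f(x_1))^q\le\Gamma^qd^{q-1}\big(W_q(x_0,3d)+W_q(x_1,3d)\big).
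\]
\item If $Q\ge1$ and $u=\dist(\cdot,\spt f(x_0))$, then
\[
\int_0^\infty\Lambda\big(\mu_D(\{u^q>t\})\big)\ud t\le\Gamma^qW_q(x_0,6).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For $x\in D$ and $0<t\le3$, the ball $D(x,t)=B_t((1-t/3)x)$ contains $x$, lies in
$D\cap B_{2t}(x)$, and equals $D$ if $t=3$. For $x\in Y$ these balls are good. Keep
only those $x\in Y$ at which $f(x)$ is a finite sum of Dirac masses and which are
Lebesgue points of $\int w\ud f(\cdot)$ for $w=1$ and for all $w$ in a countable
dense subset of $C_c(\R^m)$.

At such $x$, the measures $\sigma(J\phi_{D(x,t)}\mu)$ converge weakly to $f(x)$ as
$t\downarrow0$, and so do their total masses. They differ from $\mu_{D(x,t)}$ by
measures of mass at most $\eta/2$. By \ref{m:round}, $f(x)$ has mass $Q$. As
$\Lambda$ is constant near the integers,
\begin{equation}\label{eq:end}
\langle\chi\rangle_{D(x,t)}\to\int\chi\ud f(x)\quad\text{as }t\downarrow0
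\end{equation}
for bounded, continuous $\chi\ge0$. Indeed, the integrands converge at every level
which $\chi$ does not attain on $\spt f(x)$.

Let $Q\ge1$, $f(x_0)=\sum[\![a_i]\!]$, and $f(x_1)=\sum[\![b_j]\!]$. By duality
for the assignment problem, there are $k_i\ge0$ with
\[
\G_q(f(x_0),f(x_1))^q=\sum_j\min_i\big(k_i+|b_j-a_i|^q\big)-\sum_ik_i.
\]
For $L,\lambda>0$ and $-\lambda/2<s<2$ define
\[
\chi(s,y)=\min\Big\{L,\ \min_i\big(k_i+|y-a_i|^q(s+\lambda)^{1-q}\big)\Big\}.
\]
This function satisfies \eqref{eq:HJ} by Young's inequality, and
$\chi(0,a_i)\le k_i$.

Consider the path of balls $D(x,t)$ which consists of three parts, each taking the
time $1/3$. First $t$ grows from $0$ to $d/2$ at $x=x_0$, then $x$ moves along the
segment to $x_1$, and finally $t$ shrinks to $0$. Its speed is at most $3d$. The
balls of the middle part are good, as their centres have distance at most $3d/2$
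from $x_0$. Apply \ref{lem:transport} and \eqref{eq:end}, and let $L\to\infty$ and
$\lambda\downarrow0$. This gives
\[
\G_q(f(x_0),f(x_1))^q\le2(6d)^q\int_0^1\int\phi_{B(s)}\tau^q\ud\mu\ud s.
\]
For $q=2$ the double integral is at most $\eta$. For every $q$ it is at most
$\Gamma d^{-1}(W_q(x_0,3d)+W_q(x_1,3d))$. This proves (1). For (2), take $k_i=0$
and the path $D(x_0,3s)$.
\end{proof}

\section{Stationary varifolds which are flat in a half space}\label{sec:half}
This section provides the Liouville theorem which allows one to control the tilt
outside a cylinder by the tilt inside. Its last step is an instance of the strong
maximum principle, compare Solomon and White \cite{SW89}. The triple junction shows
that some smallness is required.

\begin{theorem}\label{thm:half}
Suppose $0<M<\infty$.

Then there exists $\eps>0$, depending only on $n$ and $M$, with the following
property. If $\nu$ is a stationary integral $n$ varifold in $\R^{n+m}$,
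\[
\nu(B_R(0))\le MR^n\quad\text{and}\quad\int_{B_R(0)}\tau\ud\nu\le\eps R^n
\quad\text{for all large }R,
\]
and $\tau=0$ almost everywhere in $\{x_1<0\}$, then $\tau=0$ almost everywhere.
\end{theorem}
\begin{proof}
Assume $\nu\ne0$. By monotonicity, $\nu(B_r(z))\le Mr^n$ for all $z$ and $r$. By the
constancy theorem (see \cite[2.1]{Men10}), $\nu$ agrees in $\{x_1<0\}$ with a sum
of planes $\{y=y_i\}$, $i=1,\dots,Q$, repeated according to multiplicity, and
$Q\le M/\omega_n$. Let $h=\max|y_i|$, with $h=0$ if $Q=0$. Let $\vartheta$ be the
upper limit of $|y|/|z|$ as $|z|\to\infty$ in $\spt\nu$.

The number $\vartheta$ is the largest value of $|y|/|z|$ on the supports of the
tangent cones of $\nu$ at infinity. On such a cone $Sz=z$, hence $|y|\le\tau|z|$
almost everywhere. The lower mass bound for balls centred in the support then
gives $\vartheta^{n+1}\le\Gamma\eps$.

First, it will be shown that for some $K$ depending only on $n$ and $M$
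\begin{equation}\label{eq:PL}
|y|\le h+K\vartheta\max\{x_1,0\}\quad\text{on }\spt\nu.
\end{equation}
Let $h'>h$ and $\vartheta<\vartheta'\le1/(2K)$, which is possible for small $\eps$.
On $\spt\nu$ define $w=(|y|-h'-K\vartheta'x_1)_+$ if $x_1\ge0$, and $w=0$
otherwise. Near each point of $\spt\nu$, $w$ is the restriction of a convex
function, because $h'>h$. So the mean value inequality for subharmonic functions
(see \cite[\S17]{Sim83}) gives
\[
w(z)\le\omega_n^{-1}R^{-n}\int_{B_R(z)}w\ud\nu\quad\text{for }z\in\spt\nu.
\]
For large $R$, the set $B_{2R}(0)\cap\{w>0\}$ lies in
$\{0\le x_1\le2R/K,\ |y|\le R/K\}$. It is covered by $\Gamma K^{n-1}$ balls of
radius $\Gamma R/K$, so its measure is at most $\Gamma MR^n/K$. For a suitable
$K\ge1$ this implies
\[
\sup_{B_R(0)}w\le\tfrac14\sup_{B_{2R}(0)}w.
\]
Since $w\le|z|$, iteration gives $w=0$, and \eqref{eq:PL} follows.

Secondly, it will be shown that $\vartheta=0$. Let $C$ be a tangent cone at
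infinity and $\lambda=K\vartheta$. Then $C=Q\mathcal H^n\res T$ in $\{x_1<0\}$, and
$|y|\le\lambda\max\{x_1,0\}$ on $\spt C$. In particular $C(\{x_1=0\})=0$. In
$\{x_1>0\}$ let $g=y/x_1$ and $X=(0,y)-(|y|^2/x_1)e_1$. Then
\[
X\cdot z=0,\qquad\Div_SX=\sum_{j=1}^m|S(e_{n+j}-g_je_1)|^2,
\]
and $|X|\le\lambda(1+\lambda)x_1$ on $\spt C$. Test the stationarity of $C$ with
$X$, multiplied by a radial cutoff and by a cutoff rising from $0$ to $1$ for
$0\le x_1\le t$. The radial cutoff contributes nothing, as $Sz=z$. The contribution
of the other tends to $0$ with $t$. Hence $\Div_SX=0$, that is,
\[
S(z)=\{(\xi,\xi_1g(z)):\xi\in\R^n\}\quad\text{for $C$ almost all $z$ with }x_1>0.
\]
The horizontal part of $Se_1$ is therefore $S_{11}e_1$, with
$S_{11}=(1+|g|^2)^{-1}=J^2$. The fields $\varphi(x)e_1$ show that
$\partial_1\pi(S_{11}C)=0$ in $\R^n$. Thus $\pi(S_{11}C)$ is $Q$ times Lebesgue
measure. By the coarea formula,
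\[
\sum_{\pi(z)=x}\theta^n(C,z)(1+|g(z)|^2)^{-1/2}=Q\quad\text{for almost all $x$ with }x_1>0.
\]
For small $\eps$ one has $(1+\lambda^2)^{1/2}Q<Q+1$. The integer
$\sum\theta^n(C,z)$ then equals $Q$, which forces $g=0$. So $\spt C\subset T$ and
$\vartheta=0$.

By \eqref{eq:PL}, $|y|\le h$ on $\spt\nu$, and the proof is complete if $h=0$.
Otherwise, for $0<t<h$ the function $w_t=(|y|-h+t)_+/t$ is convex with values in
$[0,1]$ on $\spt\nu$. By Caccioppoli's inequality, $\nabla^\nu w_t$ is locally
bounded in $L^2(\nu)$, uniformly in $t$. It vanishes almost everywhere outside
$\{h-t<|y|<h\}$, so it tends to $0$ in $L^1_{\mathrm{loc}}(\nu)$ as $t\downarrow0$.
Hence
\[
\nu'=\lim_{t\downarrow0}w_t\nu=\nu\res\{|y|=h\}
\]
is stationary. As $S(0,y)=0$ at $\nu'$ almost all points, testing $\nu'$ with
$\varphi(z)(0,y)$ gives $\int\varphi\tau^2\ud\nu'=0$. The varifold $\nu-\nu'$
satisfies the hypotheses with a smaller $Q$, and induction on $Q$ finishes the
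proof.
\end{proof}

\section{The Sobolev Poincar\'e type inequalities}\label{sec:main}
The three main results are now proved. Theorems \ref{thm:free} and \ref{thm:same}
concern a fixed scale, normalised to $1$, and Theorem \ref{thm:limit} concerns
small radii. Each is followed by examples showing its limits.

\begin{theorem}\label{thm:free}
Suppose $1\le p\le n$, and $1\le q<\infty$ is admissible.

Then there exists $\Gamma_{p,q}$, depending only on $n$, $p$, and $q$, with the
following property. Let $D=B_3(0)\subset\R^n$, let $m$ be arbitrary, and let $\mu$
be an integral $n$ varifold in $\hat D$ satisfying $(H_p)$ such that
\[
M=1+\mu(\hat D),\quad\mathsf T=M^{(1/2-1/q)_+}\|\tau\|_{L^q(\mu)},\quad
\Psi=M^{(p/2-1)_+}\psi(\hat D)
\]
are finite. If $p<n$, let $\beta=\Psi^{n/(n-p)}$. If $p=n$, assume
$\Psi\le1/\Gamma_{p,q}$ and let $\beta=0$. Then there exist an integer
$0\le Q\le\Gamma M$, a point $P\in\QQ$, and measurable sets $Y\subset D$ and
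$Z\subset\hat D$ such that $f$ maps $Y$ into $\QQ$, $\mu(Z)\le\Gamma_{p,q}\beta$,
and
\begin{gather}
\|\dist(y,\spt P)\|_{L^{q^*}(\mu\res\{|x|\le1\}\setminus Z)}
\le\Gamma_{p,q}\|\tau\|_{L^q(\mu)},\label{eq:A1}\\
\|\G(f,P)\|_{L^{q^*}(Y)}+|D\setminus Y|^{1/q}
\le\Gamma_{p,q}\big(\mathsf T+\beta^{1/q}\big).\label{eq:A2}
\end{gather}
If $\mathsf T^q+\beta\le1/\Gamma_{p,q}$, then $Q$ is the integer nearest to
$\mu(\hat D)/|D|$.
\end{theorem}
\begin{proof}
By \ref{rem:defect}, $\mu$ has defect at most $\Gamma_p\beta$. Take $Y$ and $Q$ from
\ref{thm:approx}. It will first be shown that
\begin{equation}\label{eq:bad}
|D\setminus Y|\le\Gamma_{p,q}(\mathsf T^q+\beta).
\end{equation}

Every bad ball lies in a bad ball $B$, of radius $\rho$ say, which is contained in
no bad ball of radius at least $2\rho$. For such a ball
\[
\mu(\hat B)\le\Gamma M\rho^n.
\]
This is trivial if $\rho\ge3/2$. Otherwise, interpolate centres and radii linearly
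between $B$ and $D$. This gives nested balls which are good from the radius $2\rho$
on, and the claim follows from \ref{m:round}.

If $p>1$, then $H$ is perpendicular to $S$ almost everywhere by Brakke
\cite[5.8]{Bra78}. Hence $|TH|\le\min\{1,\tau\}|H|$. With $p_0=\min\{p,2\}$,
Young's inequality gives $\rho|TH|\le\tau^2+(\rho|H|)^{p_0}$, so
\[
\eps_2\rho^n<2\int_{\hat B}\tau^2\ud\mu+\rho^{p_0}\int_{\hat B}|H|^{p_0}\ud\mu.
\]
If $p=1$, the same holds with $\rho\psi(\hat B)$ as the last term. Use
$\tau^2\le2n$ if $q\le2$, and use H\"older's inequality with the mass bound for
exponents above $2$. One obtains
\[
\rho^n\le\Gamma_qM^{(q/2-1)_+}\nu_q(B)\quad\text{or}\quad
\rho^{n-p}\le\Gamma_pM^{(p/2-1)_+}\psi(\hat B).
\]
For $p=n$ the second alternative is excluded by hypothesis. The concentric balls of
radius $4\rho$ cover $D\setminus Y$ up to a null set. So \eqref{eq:bad} follows from
Vitali's covering lemma and $\sum\rho_i^n\le(\sum\rho_i^{n-p})^{n/(n-p)}$.

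If $|Y|<|D|/2$, then $\mathsf T^q+\beta\ge1/\Gamma_{p,q}$. In that case replace $Y$
by the empty set, so that \eqref{eq:A2} holds. Take
$P=\sum_{v\in\Upsilon}[\![v]\!]$ and $Q=\#\Upsilon$ with $\Upsilon$ from
\ref{cor:slab}\,(2), which gives \eqref{eq:A1}.

Assume from now on that $|Y|\ge|D|/2$. Then $D$ is good. Since
$\int W_q(x,18)\ud x\le\Gamma\nu_q(D)$, there is $x_0\in Y$ with
$W_q(x_0,18)\le\Gamma\nu_q(D)$. Let $P=f(x_0)$ and $g=\G(f,P)$. As
$\G\le Q^{(1/2-1/q)_+}\G_q$, part (1) of \ref{thm:approx} gives
$\|g\|_{L^q(Y)}\le\Gamma\mathsf T$, and $g$ extends to $D$ with $\Lip g\le\Gamma$.

The density of the absolutely continuous part of $\nu_q$ is
\[
\dot\nu_q(x)=\sum_{\pi(z)=x}\theta^n(\mu,z)\tau(z)^q/J(z).
\]
For rational $\lambda,r>0$, consider the set of $x\in Y$ with
$\nu_2(B_t(x))\le\lambda t^n$ for all $t<r$. By \ref{thm:approx}\,(1) with exponent
$2$, the restriction of $g$ to this set is locally Lipschitzian with constant
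$\Gamma\lambda^{1/2}$. Hence $|Dg|^2\le\Gamma\dot\nu_2$ almost everywhere in $Y$.
At almost all $x\in Y$, the weights $\theta^n(\mu,z)/J(z)$ are at least $1$, and
their sum is at most $Q+\dot\nu_2(x)/2\le\Gamma M$. Comparing $\ell^2$ and $\ell^q$
norms gives
\[
|Dg|^q\le\Gamma_qM^{(q/2-1)_+}\dot\nu_q\quad\text{almost everywhere in }Y.
\]
Thus $\|Dg\|_{L^q(D)}\le\Gamma_q(\mathsf T+|D\setminus Y|^{1/q})$. The Euclidean
Sobolev Poincar\'e inequality for $g$ and \eqref{eq:bad} yield \eqref{eq:A2}.

To prove \eqref{eq:A1}, Section \ref{sec:basic} is applied in $U=\{|x|<2\}$. If
$Q=0$, then $\mu(U)\le c_0$, and \ref{lem:slab} with $u=2$ shows that one may take
$Z=\{|x|\le1\}$. If $Q\ge1$, let $u=\dist(\cdot,\spt P)$ and
$t_0=\inf\{t\ge0:\mu_D(\{u>t\})\le4\eta\}$. Since $\Lambda(a)\ge a/2$ for
$a\ge4\eta$, part (2) of \ref{thm:approx} gives
\[
4\eta t_0^q\le\int\min\{u,t_0\}^q\ud\mu_D\le\Gamma^q\nu_q(D).
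\]
By the choice of $\eta$, $\mu(U\cap\{u>t_0\})\le c_0$. So \ref{cor:slab}\,(1)
applies and proves \eqref{eq:A1}.
\end{proof}

\begin{remark}\label{rem:sharp}
The powers of $M$ cannot be improved. Let $m=1$ and $2k\cos\vartheta=2k-1$, so that
$\vartheta$ is comparable to $k^{-1/2}$. Take the half plane $\{x_1<0,\,y=0\}$ with
multiplicity $2k-1$, and the two half planes $\{x_1>0,\,y=\pm x_1\tan\vartheta\}$
with multiplicity $k$ each. The sum is stationary, $M$ is comparable to $k$, and
$\|\tau\|_{L^q}$ is comparable to $k^{1/q-1/2}$. The fibres have $2k-1$ points over
one half of $D$ and $2k$ points over the other, so $|D\setminus Y|\ge|D|/2$ for
every choice of $Q$. Hence for $q>2$ the factor in $\mathsf T$ cannot be replaced by
$o(M^{1/2-1/q})$.

Now bend the two tilted sheets along circular arcs so that they are horizontal for
$x_1\ge\ell$. For $q\ge2$, $\mathsf T^q$ is comparable to $\ell$, and $\psi(\hat D)$
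is comparable to $k^{1-p/2}\ell^{1-p}$. Fixing a small $\ell$ shows that for $p>2$
the factor in $\Psi$ cannot be replaced by $o(M^{p/2-1})$.
\end{remark}

\begin{miniremark}\label{m:source}
The setting of \cite[3.4]{Men10} is recalled next, scaled to $a=0$ and $r=1$. Let
$Q$ be a positive integer, $M\ge1$, $0<\delta\le1$, $\delta<h\le\infty$, and
\[
C(r,h)=\{|x|\le r,\ |y|\le h\},\qquad C=C(1,h),\qquad C'=C(3,h+2).
\]
Let $\mu$ be an integral $n$ varifold in an open superset of $C'$ satisfying $(H_1)$
and
\begin{gather*}
(Q-1+\delta)\omega_n\le\mu(C)\le(Q+1-\delta)\omega_n,\qquad\mu(C')\le M\omega_n,\\
\mu(C(1,h+\delta)\setminus C(1,h-\delta))\le(1-\delta)\omega_n,\\
\|\delta\mu\|(C')\le\eps,\qquad\int_{C'}\tau\ud\mu\le3^n\eps.
\end{gather*}
Let $G$ be the set of $z\in C\cap\spt\mu$ satisfying \eqref{eq:G} with $r=2$, and let
$A$ be the corresponding set with $\eps$ in place of $(2\gamma_n)^{-1}$. The height
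$H_s(\mu\res G)$ is the infimum of
\[
\|\dist(y,\spt P)\|_{L^s(\mu\res G)}+\|\G(f,P)\|_{L^s(Y)}
+|\bar B_1(0)\setminus Y|^{1/s+1/n}.
\]
Here $P\in\QQ$ is supported in $\{|y|\le h\}$, $f$ denotes the fibres of
$\mu\res G$, and $Y$ is a measurable subset of $\bar B_1(0)$ which $f$ maps into
$\QQ$.

The proof of \cite[3.4]{Men10} provides $\eps_0>0$ with the following two
properties, valid for all sufficiently small $\eps$. Both $\eps_0$ and the required
smallness depend only on $m$, $n$, $Q$, $M$, and $\delta$. Firstly,
$|y|\le h-\delta/2$ on $G$; this follows from \cite[2.18\,(4)]{Men10} and the
inclusion $G\subset H$ shown in that proof. Secondly, for $1\le q<\infty$ with
$q\ne n$,
\begin{equation}\label{eq:source}
H_{q^*}(\mu\res G)\le\Gamma_{m,Q,M,\delta,q}\big(\|\tau\|_{L^q(\mu\res C)}+\mu(E)^{1/q}\big),
\end{equation}
where $E$ is the set of $z\in C\cap\spt\mu$ such that for some $0<\rho<2$
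\[
\|\delta\mu\|(\bar B_\rho(z))>\eps_0\mu(\bar B_\rho(z))^{1-1/n}\quad\text{or}\quad
\int_{\bar B_\rho(z)}\tau\ud\mu>\eps_0\mu(\bar B_\rho(z)).
\]
This combines all but the fourth of the six inequalities listed in that proof. The
fourth bounds $\mu(E\cap A)$ by the tilt on $C'$, and it will now be replaced.
\end{miniremark}

\begin{theorem}\label{thm:same}
Suppose $Q$, $M$, and $\delta$ are as in \ref{m:source}.

Then there exists $\eps>0$, depending only on $m$, $n$, $Q$, $M$, and $\delta$, such
that in the situation of \ref{m:source}, for $1\le q<\infty$ with $q\ne n$,
\[
H_{q^*}(\mu\res G)\le\Gamma_{m,Q,M,\delta,q}
\big(\|\tau\|_{L^q(\mu\res C)}+\mu(C\setminus A)^{1/q}\big).
\]
\end{theorem}
\begin{proof}
It suffices to show that, for small $\eps$, every $z\in E\cap A$ admits $0<\rho<2$
with
\begin{equation}\label{eq:inside}
\int_{C\cap\bar B_\rho(z)}\tau\ud\mu>\eps\mu(\bar B_\rho(z)).
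\end{equation}
Indeed, H\"older's inequality and Besicovitch's covering theorem then give
$\mu(E\cap A)\le\Gamma_m\eps^{-q}\int_C\tau^q\ud\mu$, and \eqref{eq:source} applies.

Fix a non-integer $M'>M$. By \cite[2.8]{Men10}, a stationary integral varifold in
$B_1(0)$ with $\tau=0$ and mass at most $M'\omega_n$ has mass less than
$2^{-n}M'\omega_n$ in $\bar B_{1/2}(0)$. As in \cite[2.10]{Men10}, Allard's
compactness theorem \cite[6.4]{All72} therefore yields $0<\eps'\le\eps_0$ with the
following property. If $B=B_\rho(z)$ and
\[
\mu(B)\le M'\omega_n\rho^n,\quad\|\delta\mu\|(B)\le\eps'\mu(B)^{1-1/n},\quad
\int_B\tau\ud\mu\le\eps'\mu(B),
\]
then $\mu(\bar B_{\rho/2}(z))\le M'\omega_n(\rho/2)^n$. Let $M''=2^nM'\omega_n$, and
assume that $\eps'M''$ is at most the number which \ref{thm:half} provides for $M''$.

Suppose \eqref{eq:inside} failed for all $\rho$ along sequences $\eps_i\downarrow0$,
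$h_i$, $\mu_i$, and $z_i=(x_i,y_i)\in E_i\cap A_i$. For large $i$ the first
alternative in the definition of $E_i$ cannot occur at $z_i$. Hence there are
$0<\rho<2$ with
\[
\int_{\bar B_\rho(z_i)}\tau\ud\mu_i>\eps'\mu_i(\bar B_\rho(z_i)).
\]
Let $\rho_i$ be their supremum. The lower mass bound following \eqref{eq:G} gives
\[
\eps'(2n\gamma_n)^{-n}\rho_i^n\le\int_{\bar B_{\rho_i}(z_i)}\tau\ud\mu_i\le3^n\eps_i,
\]
so $\rho_i\to0$. Iterating the property of $\eps'$ from the radius $2$ downwards
gives $\mu_i(\bar B_\rho(z_i))\le M''\rho^n$ for $\rho_i\le\rho\le1$.

Rotate $\R^n$ so that $x_i=|x_i|e_1$, translate $z_i$ to the origin, and dilate by
$1/\rho_i$. A subsequence converges as varifolds to a stationary integral varifold
$\nu$ in $\R^{n+m}$ with
\[
\nu(B_R(0))\le M''R^n,\quad\int_{B_R(0)}\tau\ud\nu\le\eps'M''R^n\quad\text{for }R>1,
\qquad\int_{\bar B_1(0)}\tau\ud\nu>0.
\]
Since $|x_i|\le1$ and $|y_i|\le h_i-\delta/2$, the rescaled cylinders $C(1,h_i)$
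eventually contain each compact subset of the half space on which the first
coordinate is negative. The failure of \eqref{eq:inside} implies $\tau=0$ at $\nu$
almost all points of that half space. This contradicts \ref{thm:half}.
\end{proof}

\begin{remark}\label{rem:wall}
Using \ref{thm:same} in place of \cite[3.4]{Men10} in the proof of
\cite[3.8]{Men10} answers the question in \cite[3.10]{Men10}.

For $1<q<n$, no such inequality holds with a constant and a smallness condition on
$\|\tau\|_{L^q(\mu\res C')}$ which are both independent of $Q$. To see this, let
$m=h=1$, $\delta=1/2$, $0<b<1/4$, and $2k\sin\vartheta=1$. Take the wall
$\{x_1=c,\,|y|\le b\}$ with multiplicity $1$, and the two sheets
\[
\{y=\pm(b+|x_1-c|\tan\vartheta)\}
\]
with multiplicity $k$. The sum is stationary. For large $k$, choose $0<c<1$ so that
the wall has mass $k^{1-q}$ in $C$. The conditions on the mass in $C$ and near its
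top and bottom then hold with $Q=2k$, and
\[
\int_{C'}\tau^q\ud\mu\le\Gamma_q(b+k^{1-q}),\qquad\int_C\tau^q\ud\mu\le\Gamma_qk^{1-q}.
\]
If $\spt P$ meets $\{|y|\le b/2\}$, then $\G(f,P)\ge b/2$ almost everywhere in $Y$.
If it does not, a quarter of the wall has distance at least $b/4$ from it. Hence
$H_{q^*}(\mu\res G)\ge bk^{(1-q)/q^*}/\Gamma_q$. The quotient of height and tilt on
$C$ is at least $bk^{(q-1)/n}/\Gamma_q$. It tends to infinity with $k$, however small
$b$ is.
\end{remark}

\begin{theorem}\label{thm:limit}
Suppose $\mu$ is a rectifiable $n$ varifold in $U$ satisfying the density hypothesis
and $(H_p)$, $0<\alpha<\infty$, $1\le p,q,s\le\infty$, and $\alpha s\le p^*$.

Then at $\mu$ almost all $a$, with $T=T_a\mu$ and $Q=\theta^n(\mu,a)$, the following
two statements hold:
\begin{enumerate}
\item If $q$ is admissible and $s\le q^*$, then
$\hh_s\le\Gamma_{q,\max\{\alpha,1\}}Q^{(1/s-1/q)_+}\ttt_q$. If $p>n$, this holds at
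every $a\in\spt\mu$ and for every $T$.
\item If $\alpha\le1$, then $\hh_s\le\Gamma Q^{1/s}\ttt_1$.
\end{enumerate}
\end{theorem}
\begin{proof}[Choice of the point]
Translate $a$ to the origin and write $B_r=B_r(0)$. Part (1) will be proved under the
following two conditions:
\begin{itemize}
\item[(i)] $r^{-n}\|\delta\mu\|(B_r)$ is summable near $r=0$.
\item[(ii)] $\mu$ has defect $o(r^{n+\alpha s})$ in $B_r$. If $s=\infty$, it has
defect $0$ in $B_r$ for small $r$.
\end{itemize}
If $p>n$, both hold at every point, since then $\mu(B_r)=O(r^n)$ by monotonicity.

For the assertions about almost all points one may assume $p\le n$. Let $-H_0$ be the
derivative of $\delta\mu$ with respect to $\mu$ at $a$, and
$\kappa=\delta\mu+H_0\mu$. Let $\psi_0=\|\kappa\|$ if $p=1$ and
$\psi_0=|H-H_0|^p\mu$ otherwise. At almost all points $1\le Q<\infty$ and
\[
k(r):=\psi_0(B_{2r})^{1/p}=o(r^{n/p}).
\]
For $E\subset B_{2r}$ one has $\|\delta\mu\|(E)\le|H_0|\mu(E)+k(r)\mu(E)^{1-1/p}$.
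This gives (i). For small $r$ it also gives defect at most
$\Gamma_pk(r)^{p^*}=o(r^{n+p^*})$ if $p<n$, and defect $0$ if $p=n$. So (ii) holds.
\end{proof}
\begin{proof}[Proof of (1)]
Assume $q<\infty$ and $\ttt_q<\gamma<\infty$. In \eqref{eq:mono} take $\varphi=1$ on
$[0,1/2]$, and let
\[
j(\rho)=\rho^{-1}\int|D\varphi_\rho|\frac{|S^\perp z|^2}{|z|}\ud\mu
+\rho^{-n}\|\delta\mu\|(B_\rho).
\]
By (i) and \eqref{eq:mono} with $w=1$, the function $j$ is summable near $0$ and the
density $Q$ is finite. For $t>0$ let $F(\rho)=\int\varphi_\rho\min\{|y|,t\}^q\ud\mu$.
Then $F(0+)=0$, and \eqref{eq:mono} with H\"older's inequality gives
\[
F'\le qF^{1-1/q}\rho^{-n/q}\|\tau\|_{L^q(\mu\res B_\rho)}+t^qj.
\]
Integrating the resulting inequality for the $q$th root of
$F(\rho)+t^q\int_\rho^rj$ yields
\[
F(r)^{1/q}\le t\Big(\int_0^rj\Big)^{1/q}
+\int_0^r\rho^{-n/q}\|\tau\|_{L^q(\mu\res B_\rho)}\ud\rho.
\]
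Take $t=4^nc_0^{-1}\gamma r^{1+\alpha}$. For small $r$ one obtains
$F(r)^{1/q}\le\gamma r^{1+\alpha}$, hence
\[
\mu(B_{r/2}\cap\{|y|>t\})\le c_0(r/4)^n.
\]
Apply \ref{cor:slab}\,(1) to $u=|y|$ in $B_{r/2}$, dilated by $4/r$. If $s\ge q$,
this gives
\[
\|y\|_{L^s(\mu\res B_{r/4}\setminus Z)}\le\Gamma_q\gamma r^{1+\alpha+n/s}.
\]
If $s<q$, use the exponent $q$ and H\"older's inequality, which adds the factor
$\Gamma Q^{1/s-1/q}$. By (ii), the set $Z$ contributes $o(r^{1+\alpha+n/s})$. This
proves (1) for finite $q$. The case $q=\infty$ follows by letting $q\to\infty$, since
$\ttt_q\le(\omega_nQ)^{1/q}\ttt_\infty$ and $\Gamma_q$ remains bounded.
\end{proof}
\begin{proof}[Proof of (2)]
Assume $\ttt_1<\infty$. Use part (1) with $q=s=1$, and test the first variation with
$\varphi(|z|/r)v$ for $v\in T^\perp$. This gives
\begin{equation}\label{eq:start}
\limsup_{r\downarrow0}r^{-1-\alpha}\Big(r^{-n}\int_{B_{2r}}|y|\ud\mu
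+Q|T^\perp H_0|r^2\Big)\le\Gamma\ttt_1.
\end{equation}
Fix $1<\iota<2$ with $\iota p<n$ if $p<n$, and let $\iota=1$ if $p=n$. For
$i\in\{1,\iota\}$ and $z\in B_r\cap\spt\mu$ define
\[
\lambda_i(z)=r^{1-i}\sup_{0<\rho\le r}\|\kappa\|(\bar B_\rho(z))\,\mu(\bar B_\rho(z))^{i/n-1}.
\]
If $p=n$, then $\lambda_1\le k(r)=o(r)$. If $p<n$ and $p_i=np/(n-ip)$, then
H\"older's inequality and Besicovitch's covering theorem give, uniformly in $t>0$,
\begin{equation}\label{eq:weak}
\mu(\{\lambda_i>t\})\le\Gamma_m\big(r^{1-i}k(r)/t\big)^{p_i}=o(r^n)(r/t)^{p_i}.
\end{equation}

Let $r$ be small, and let $z=(x,y)$ satisfy $y\ne0$ and
$\lambda_1(z)\le(4\gamma_n)^{-1}$. Then \eqref{eq:G} holds. So
$\Theta(\rho)=\rho^{-n}\mu(\bar B_\rho(z))$ is at least $1/\Gamma$ for $\rho<r$. By
monotonicity,
\[
\Theta(\rho)\le\Theta(r)+\Gamma\int_\rho^r\Theta(t)^{1-1/n}t^{-1}\ud t,
\quad\text{hence}\quad\Theta(\rho)\le\Gamma Q(1+\log(r/\rho))^n.
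\]
Let $w=\dist(\cdot,T)$ and $\Phi(\rho)=\rho^{-n}\int_{\bar B_\rho(z)}w\ud\mu$. Test
the first variation with $\frac12(\rho^2-|\cdot-z|^2)_+Dw$, after smoothing $w$. As
$w$ is convex and $Dw\in T^\perp$,
\[
\int_{B_\rho(z)}(\cdot-z)\cdot\nabla^\mu w\ud\mu
\ge-\tfrac12\rho^2\big(|T^\perp H_0|\mu+\|\kappa\|\big)(B_\rho(z)).
\]
For $\rho\ge|y|/2$ one has $w\le3\rho$ on $\bar B_\rho(z)$. So \eqref{eq:mono},
centred at $z$ and with $\varphi$ tending to a characteristic function, yields in
the sense of distributions
\[
\Phi'\ge-|H_0|\Phi-\rho\,\Theta\,|T^\perp H_0|-4\rho^{1-n}\|\kappa\|(\bar B_\rho(z))
\quad\text{for }|y|/2<\rho<r.
\]
The last term is at most
$4\lambda_\iota(z)(r/\rho)^{\iota-1}\Theta^{1-\iota/n}$ in modulus, and
$\Phi(|y|/2)\ge|y|/\Gamma$. Integrating and using $|y|\le r$, one obtains
\[
|y|\le\Gamma\Big(r^{-n}\int_{B_{2r}}w\ud\mu+Q|T^\perp H_0|r^2\Big)
+\Gamma_{Q,\iota}\,r\min\{1,\lambda_\iota(z)\}.
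\]

If $p=n$, this holds for all $z\in B_r\cap\spt\mu$, and the last term is $o(r^2)$. If
$p<n$, the excluded points have measure $o(r^{n+p^*})$ by \eqref{eq:weak}, so they
contribute $o(r^{1+\alpha+n/s})$ to the $L^s$ norm of $y$. Moreover, since
$\alpha\le1$ and $\alpha s\le p^*<p_\iota$, \eqref{eq:weak} gives
\[
\int\min\{1,\lambda_\iota\}^s\ud\mu\le\int\lambda_\iota^{\alpha s}\ud\mu=o(r^{n+\alpha s}).
\]
In both cases the conclusion follows from \eqref{eq:start}.
\end{proof}

\begin{remark}
The density hypothesis cannot be dropped. For a unit vector $v\in T^\perp$, the
varifold $\mathcal H^n\res T+\sum_{j\ge1}j^{-2}\mathcal H^n\res(T+2^{-j}v)$ is
stationary with $\tau=0$, but $\hh_s=\infty$ at every point of $T$.

At individual points, the condition $s\le q^*$ in (1) is needed if $\alpha>1$, even
for $p=\infty$. Let $\varphi$ be a nonzero test function, $r_j=2^{-j}$, and
$\rho_j^{1+n/q}=r_j^{\alpha+n/q}$, so that $\rho_j/r_j\to0$. The graph of
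$\sum_j\rho_j^2\varphi((x-r_je_1)/\rho_j)$, summed over large $j$, has bounded
curvature and $\ttt_q<\infty$ at the origin. There $\hh_s$ is at least a positive
multiple of $\limsup(\rho_j/r_j)^{1+n/s-n/q}$, which is infinite if $s>q^*$.
\end{remark}

\end{document}
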